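\documentclass{elsarticle}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}
\title{A sharp smoothing criterion for doubly nonlinear diffusion driven by the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $u_t+(-\Delta_p)^s\varphi(u)+f(\cdot,u)=g$ on an arbitrary open set in $\R^d$, where $\varphi$ is only assumed to be continuous and strictly increasing. We show that it is well-posed for all initial data in $L^1$, and for all $p>1$, $0<s<1$ and $d\ge1$ we characterize those $\varphi$ for which it has an $L^1-L^\infty$ smoothing effect. If $sp<d$, the condition is the integrability of $\abs{\varphi}^{-d(p-1)/(d-sp)}$ at infinity, and when it fails there are solutions which never enter any $L^q$, $q>1$. We also obtain two-sided bounds for the time needed to fall below a given level, a criterion for extinction in the whole space, and $L^\ell-L^\infty$ estimates with forcing for all powers $\varphi(u)=u^m$, $m>0$.
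\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subseteq\R^d$, $d\ge1$, be a nonempty open set, and let $1<p<\infty$, $0<s<1$ and $T>0$. We write $L^q$ for $L^q(\Omega)$ and extend functions on $\Omega$ by zero. This paper is about the problem
\begin{equation}\label{eq:P}
\begin{cases}
\begin{alignedat}{2}
u_t+(-\Delta_p)^s\varphi(u)+f(\cdot,u)&=g\quad&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{in }(\R^d\setminus\Omega)\times(0,T),\\
u(0)&=u_0&&\text{on }\Omega,
\end{alignedat}
\end{cases}
\end{equation}
with data $u_0\in L^1$ and $g\in L^1(0,T;L^1)$. Our standing hypotheses are that
\begin{equation}\label{hyp:phi}
\varphi:\R\to\R\text{ is continuous and strictly increasing, with }\varphi(0)=0,
\end{equation}
and that $f:\Omega\times\R\to\R$ is measurable in $x$ and satisfies, for some $\omega\ge0$,
\begin{equation}\label{hyp:f}
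f(x,0)=0,\qquad\abs{f(x,r)-f(x,\hat r)}\le\omega\abs{r-\hat r}
\end{equation}
for a.e.\ $x\in\Omega$ and all $r,\hat r\in\R$. With $P(r)=\abs r^{p-2}r$, the fractional $p$-Laplacian is defined through
\begin{equation}\label{eq:form}
\langle(-\Delta_p)^sv,w\rangle=\E(v,w):=\int_{\R^{2d}}\frac{P(v(x)-v(y))\,(w(x)-w(y))}{\abs{x-y}^{d+sp}}\dd x\dd y .
\end{equation}

The $L^1$ theory of \eqref{eq:P} was developed by Collier and Hauer~\cite{CH}, building on~\cite{CoulHau} and extending the case $\varphi(r)=r$ of~\cite{MRT}. They construct mild solutions, which are available for all $u_0\in L^1$ when $\varphi$ has some Sobolev regularity. They also show that these solutions become bounded when $\varphi(r)=r^m:=\abs r^{m-1}r$ with $m\ge1$, under further restrictions on the exponents. Here we remove the regularity assumption and determine exactly which nonlinearities \eqref{hyp:phi} produce an $L^1-L^\infty$ smoothing effect.

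Smoothing effects for nonlinear diffusion have a long history, see~\cite{Veron,CoulHau}. For the local equation $u_t=\Delta\varphi(u)$, a characterization of the regularizing effect goes back to B\'enilan and Berger~\cite{BB}, and our main result should be seen as its nonlocal, doubly nonlinear counterpart. In the local case one can pass to radial solutions by Schwarz symmetrization. This is not possible here: already for $p=2$, V\'azquez and Volzone~\cite{VV} showed that comparison of concentrations holds for concave $\varphi$ but can fail for convex $\varphi$.

The nonlocal results known to us all require some structure of $\varphi$. For $p=2$, powers are treated in~\cite{PQRV,BE}, and sharp results in the very fast range were recently obtained by Boudaoud, de Pablo and Quir\'os~\cite{BPQ}. De Pablo, Quir\'os and Rodr\'iguez~\cite{PQR} allow $\varphi\in C^1(\R\setminus\{0\})$ with $\varphi'(r)\ge c\abs r^{m-1}$ for a supercritical $m$. In~\cite{BV,CGM}, the quotient $\varphi/\varphi'$ is subject to conditions of Crandall--Pierre type. For general $p$ and powers in the fast diffusion range, Shang and Zhang~\cite{SZ} have recently proved local bounds and, on bounded domains, extinction. To our knowledge, our criterion is new even for $p=2$.

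\subsection{Main results}

We set $\beta=\varphi^{-1}$, $[r]^+=\max\{r,0\}$, $[r]^1=r$, and
\begin{equation}\label{eq:exponents}
\kappa=1-\frac{sp}{d},\qquad\gamma=\frac{p-1}{\kappa}=\frac{d(p-1)}{d-sp}\quad(\text{if }sp\ne d).
\end{equation}
The realization $A$ of $(-\Delta_p)^s\varphi$ in $L^1$, the seminorm $[\,\cdot\,]_{s,p}$, the brackets $[\cdot,\cdot]_\nu$ and mild solutions are described in Section~\ref{sec:pre}. We start with well-posedness.

\begin{theorem}[Well-posedness for every $\varphi$]\label{thm:wp}
Assume \eqref{hyp:phi} and \eqref{hyp:f}. Then the following hold.
\begin{enumerate}[(1)]
\item The domain $D(A)$ is dense in $L^1$.
\item For all $u_0\in L^1$ and $g\in L^1(0,T;L^1)$, problem \eqref{eq:P} has a unique mild solution $u\in C([0,T];L^1)$. For $1\le q\le\infty$,
\begin{equation}\label{eq:growth}
\norm{u(t)}_q\le e^{\omega t}\norm{u_0}_q+\int_0^te^{\omega(t-r)}\norm{g(r)}_q\dd r .
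\end{equation}
If $\hat u$ is the mild solution with data $\hat u_0$, $\hat g$, then for $\nu\in\{+,1\}$,
\begin{equation}\label{eq:comp}
\norm{[u(t)-\hat u(t)]^\nu}_1\le e^{\omega t}\norm{[u_0-\hat u_0]^\nu}_1+\int_0^te^{\omega(t-r)}[u-\hat u,g-\hat g]_\nu(r)\dd r .
\end{equation}
\item If $u(\tau)\in L^\infty$ and $g\in L^1(\tau,T;L^\infty)$ for some $\tau\in[0,T)$, then $\int_\tau^T[\varphi(u)]_{s,p}^p\dd t<\infty$ and the equation in \eqref{eq:P} holds in the sense of distributions on $\Omega\times(\tau,T)$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.1]{CH}, statement (1), and hence existence for all $u_0\in L^1$, requires $\varphi\in W^{1,q}_{\rm loc}(\R)$ with $q>1/(1-s)$. For $p=2$ and $\Omega=\R^d$, general $\varphi$ are covered by~\cite{PQR}. Theorem~\ref{thm:wp} is proved in Section~\ref{sec:wp}.
\medskip

We turn to our main result. Let $\varphi(\infty)=\sup\varphi$ and consider the condition
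\begin{equation}\label{S}\tag{S}
\begin{cases}
\displaystyle\int_1^\infty\varphi(r)^{-\frac{d(p-1)}{d-sp}}\dd r<\infty&\text{if }sp<d,\\[10pt]
\displaystyle\lim_{r\to\infty}\frac{\varphi(r)}{\log r}=\infty&\text{if }sp=d,\\[10pt]
\displaystyle\int_0^\infty\big(\varphi(\infty)-\varphi(r)\big)^{\frac{d(p-1)}{sp-d}}\dd r=\infty&\text{if }sp>d.
\end{cases}
\end{equation}
The last line is understood to hold when $\varphi(\infty)=\infty$.

\begin{theorem}[Characterization of $L^1-L^\infty$ smoothing]\label{thm:main}
Assume \eqref{hyp:phi}. Then the following are equivalent.
\begin{enumerate}[(1)]
\item $\varphi$ satisfies \eqref{S}.
\item For all $\omega\ge0$, $0<\tau\le T$ and $K>0$ there is a constant $C=C(d,s,p,\varphi,\omega,\tau,T,K)$ such that the mild solution of \eqref{eq:P} satisfies
\[
u(t)\le C\quad\text{a.e.\ on $\Omega$, for all }t\in[\tau,T],
\]
whenever \eqref{hyp:f} holds and $\norm{u_0}_1+\norm g_{L^1(0,T;L^1)}+\norm g_{L^\infty(\Omega\times(0,T))}\le K$.
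\item For $f\equiv g\equiv0$ and every $t>0$, the map $u_0\mapsto u(t)$ takes bounded sets of nonnegative functions in $L^1$ to bounded sets in $L^\infty$.
\end{enumerate}
Moreover, if $sp<d$ and \eqref{S} fails, then there is a nonnegative $u_0\in L^1$ such that the solution with $f\equiv g\equiv0$ satisfies $u(t)\notin L^q$ for all $t>0$ and all $q>1$.
\end{theorem}

Since $-u$ solves a problem of the same type with nonlinearity $\check\varphi(r)=-\varphi(-r)$, a two-sided bound holds exactly when both $\varphi$ and $\check\varphi$ satisfy \eqref{S}. In that case, by Theorem~\ref{thm:wp}(3), every mild solution with bounded $g$ is a distributional solution of finite energy for positive times.

The criterion does not depend on $\Omega$ and involves no derivative of $\varphi$. For example, $\varphi'$ may vanish almost everywhere. For powers, \eqref{S} reads $m(p-1)>\kappa$, but it also resolves the critical case. If $sp<d$ and $\varphi(r)=r^{m_c}(\log r)^a$ for large $r$, where $m_c=\kappa/(p-1)$, then smoothing holds if and only if $a>m_c$. The failure for $p=2$, $a=0$ and $\Omega=\R^d$ is contained in~\cite{BPQ}.

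Sufficiency of \eqref{S} is proved in Section~\ref{sec:suff}. Its main ingredient is Lemma~\ref{lem:half}, a maximum principle in the level variable, which takes the place of both symmetrization and time monotonicity. Necessity is proved in Section~\ref{sec:nec}.
\medskip

For $sp<d$ the proof is quantitative. It determines the time needed to fall below a given level, up to constants and a doubling of the value of $\varphi$.

\begin{theorem}[Two-sided bounds for the waiting time]\label{thm:time}
Assume $sp<d$, \eqref{hyp:phi}, \eqref{S} and $f\equiv g\equiv0$. For $k,M>0$, set
\[
\Psi(k)=\int_k^\infty\varphi(r)^{-\gamma}\dd r,\qquad\mathcal T(k,M)=M^{\frac{sp}{d}}\,\Psi(k)^{1-\frac{sp}{d}} .
\]
There are $c,C>0$, depending only on $d,s,p$, with the following properties.
\begin{enumerate}[(1)]
\item If $u_0\in L^1$ and $\norm{[u_0-k]^+}_1\le M$, then $\varphi(u(t))\le2\varphi(k)$ for all $t\ge C\,\mathcal T(k,M)$.
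\item If $\Omega=\R^d$, there is a nonnegative $u_0\in C_c(\R^d)$ with $\norm{[u_0-k]^+}_1\le M$ such that $\norm{u(t)}_\infty>k$ for all $t\le c\,\mathcal T(k,M)$.
\end{enumerate}
\end{theorem}

Letting $k\to0$ gives extinction with no assumption on $\Omega$.

\begin{corollary}[Extinction in finite time]\label{cor:ext}
Assume $sp<d$, \eqref{hyp:phi} and $f\equiv g\equiv0$. Let $u_0\in L^1$ with $0\le u_0\le H\le\infty$, and suppose that $\int_0^H\varphi^{-\gamma}\dd r<\infty$. Then
\[
u(t)=0\quad\text{for all }t\ge C(d,s,p)\,\norm{u_0}_1^{\frac{sp}{d}}\Big(\int_0^H\varphi(r)^{-\gamma}\dd r\Big)^{1-\frac{sp}{d}} .
\]
If $\Omega=\R^d$, then all solutions with $0\le u_0\in L^1\cap L^\infty$ vanish in finite time if and only if $\int_0^1\varphi^{-\gamma}\dd r<\infty$.
\end{corollary}

The extinction results of~\cite{CH,SZ} concern bounded domains. For powers on $\R^d$, see~\cite{BC} in the local case and~\cite{PQRV,BPQ} for $p=2$. The proof is in Section~\ref{sec:ext}.
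\medskip

For powers we can also treat unbounded forcing terms and data in $L^\ell$. We do not address these two extensions for general $\varphi$.

\begin{theorem}[$L^\ell-L^\infty$ estimates for all $m>0$]\label{thm:power}
Let $\varphi(r)=r^m$ with $m>0$, assume \eqref{hyp:f}, and let $1\le\ell<\infty$, $1\le\rho\le\infty$ and $1<\psi\le\infty$. Set
\begin{gather*}
b=m(p-1)-1+\frac{\ell sp}{d},\qquad\eta=\frac{sp}{d}\Big(1-\frac1\psi\Big)-\frac1\rho,\\
b'=\frac1\psi+m(p-1)\Big(1-\frac1\psi\Big)+\ell\eta .
\end{gather*}
\begin{enumerate}[(1)]
\item Suppose $b>0$ and $\eta>0$. Let $u_0\in L^1\cap L^\ell$ and $g\in L^1(0,T;L^1\cap L^\ell)\cap L^\psi(0,T;L^\rho)$. Then, for $0<t\le T$,
\begin{equation}\label{eq:power}
\norm{u(t)}_\infty\le C\max\Big\{\Big(\big(\tfrac1t+\omega\big)N^{\frac{\ell sp}{d}}\Big)^{\frac1b},\ \Big(\norm g_{L^\psi(0,t;L^\rho)}N^{\ell\eta}\Big)^{\frac1{b'}}\Big\},
\end{equation}
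where $N=e^{\omega t}(\norm{u_0}_\ell+\norm g_{L^1(0,t;L^\ell)})$ and $C=C(d,s,p,m,\ell,\rho,\psi)$.
\item If $b\le0$ and $f\equiv g\equiv0$, then for small $t>0$ there is no bound for $\norm{u(t)}_\infty$ that is uniform on bounded sets of data in $L^\ell$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem~1.2]{CH} imply $b>0$ and $\eta>0$, since the number $1-p/q_s$ appearing there is at most $sp/d$. Thus Theorem~\ref{thm:power} covers all cases of that result. It removes the restrictions $m\ge1$, $\ell<m+1$ and $\rho\ge m+1$, and its range of $m$ and $\ell$ is optimal. We prove it in Section~\ref{sec:power}.

\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d,s,p$.

\subsection{Fractional Sobolev spaces and a capacity estimate}

For measurable $w$ on $\R^d$, let $[w]_{s,p}=\E(w,w)^{1/p}\in[0,\infty]$. Let $W^{s,p}_0$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^d)$. We refer to~\cite{DPV} for the basic properties of these spaces.

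\begin{lemma}\label{lem:ideal}
If $z\in W^{s,p}_0$, $[w]_{s,p}<\infty$ and $\abs w\le\abs z$, then $w\in W_0^{s,p}$.
\end{lemma}

\begin{proof}
Take $z_n\in C_c^\infty(\Omega)$ converging to $z$ in $W^{s,p}(\R^d)$ and a.e. The functions $\max\{-\abs{z_n},\min\{w,\abs{z_n}\}\}$ have compact support in $\Omega$, so they lie in $W_0^{s,p}$ by mollification. They are bounded in this space and converge a.e., hence weakly, to $w$.
\end{proof}

We often use the following well-known bound (cf.~\cite[Lemma~6.1]{DPV}): if $S\subset\R^d$ and $\abs S\le\sigma$, then
\begin{equation}\label{eq:kernel}
\int_{\R^d\setminus S}\frac{\dd y}{\abs{x-y}^{d+sp}}\ge c_0\,\sigma^{-\frac{sp}{d}}\qquad\text{for all }x\in\R^d,
\end{equation}
with $c_0=c_0(d,s,p)>0$. To see this, integrate over $B\setminus S$, where $B$ is the ball about $x$ of measure $2\sigma$. In particular, Poincar\'e's inequality holds on sets of finite measure, and
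\begin{equation}\label{eq:FK}
[w]_{s,p}^p\ge c_0\,(t'-t)^p\,\abs{\{w\ge t'\}}\,\sigma^{-\frac{sp}{d}}\qquad\text{if }t<t'\text{ and }\abs{\{w>t\}}\le\sigma .
\end{equation}
The next lemma follows from this by Maz'ya's truncation method~\cite{Mazya}.

\begin{lemma}\label{lem:cap}
Let $w:\R^d\to[0,1]$ be measurable with $\abs{\{w=1\}}\ge S_1>0$ and $\abs{\{w>0\}}\le S_0<\infty$. Then
\[
[w]_{s,p}^p\ge c\begin{cases}S_1^{\kappa}&\text{if }sp<d,\\ \big(\log(2S_0/S_1)\big)^{1-p}&\text{if }sp=d,\\ S_0^{\kappa}&\text{if }sp>d.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\sigma_j=2^jS_1$ and let $n\ge1$ be minimal with $\sigma_n\ge S_0$, so that $\sigma_{n-1}\le S_0$. Put $t_0=1$ and $t_j=\inf\{t\ge0:\abs{\{w>t\}}\le\sigma_j\}$ for $1\le j\le n$. Then $t_n=0$, $\abs{\{w>t_{j+1}\}}\le2\sigma_j$, and $\abs{\{w\ge t_j\}}\ge\sigma_j$ whenever $t_j>0$.

Let $w_j=\min\{\max\{w,t_{j+1}\},t_j\}$ for $0\le j<n$. Since $\abs{w(x)-w(y)}=\sum_j\abs{w_j(x)-w_j(y)}$, we get from \eqref{eq:FK} and H\"older's inequality that
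\[
[w]_{s,p}^p\ge\sum_{j<n}[w_j]_{s,p}^p\ge c\sum_{j<n}(t_j-t_{j+1})^p\sigma_j^\kappa\ge c\Big(\sum_{j<n}\sigma_j^{-\frac{\kappa}{p-1}}\Big)^{1-p}.
\]
In the three cases, the last sum is at most $CS_1^{-\kappa/(p-1)}$, $\log_2(2S_0/S_1)$ and $CS_0^{-\kappa/(p-1)}$, respectively.
\end{proof}

\subsection{The operator and its mild solutions}\label{sec:mild}

Let $V$ be the set of measurable $v$, vanishing off $\Omega$, such that $[v]_{s,p}<\infty$ and $[\abs v-\varepsilon]^+\in W_0^{s,p}$ for every $\varepsilon>0$. By Lemma~\ref{lem:ideal}, $W_0^{s,p}\subseteq V$, and $\theta(v)\in W_0^{s,p}$ whenever $v\in V$ and $\theta$ is Lipschitz and vanishes near $0$. This applies in particular to $v^\varepsilon:=[\abs v-\varepsilon]^+\sign v$. We define
\[
A=\Big\{(u,h)\in L^1\times(L^1\cap L^\infty):\ \varphi(u)\in V,\ \E(\varphi(u),w)=\int_\Omega hw\ \ \forall w\in W_0^{s,p}\Big\}.
\]
By density, it suffices to test with $w\in C_c^\infty(\Omega)$. We denote by $\overline A$ the closure of $A$ in $L^1\times L^1$, and we set $F(u)=f(\cdot,u)$.

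The operator used in~\cite{CH}, normalized as in \eqref{eq:form}, is the part of $A$ where $\varphi(u)\in W_0^{s,p}\cap L^1\cap L^\infty$. Its closure is $m$-accretive by \cite[Corollary~3.2]{CH}, and so it coincides with the accretive extension $\overline A$. Hence our mild solutions are those of~\cite{CH}. This remark is not used in the proofs.

A \emph{mild solution} of $u'+Bu\ni G$, $u(0)=u_0$, is a uniform limit of step functions solving implicit Euler schemes, where the meshes tend to zero, the initial values tend to $u_0$, and the forcing terms tend to $G$ in $L^1(0,T;L^1)$. A mild solution of \eqref{eq:P} is one for $B=\overline A+F$ and $G=g$. We use the following classical facts.

\begin{theorem}[{\cite{BCP}, \cite[Chapter~4]{Barbu}}]\label{thm:CL}
Let $B$ be $m$-accretive in $L^1$, $u_0\in\overline{D(B)}$ and $G\in L^1(0,T;L^1)$. Then there is a unique mild solution, and all schemes as above converge to it uniformly. Two mild solutions satisfy
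\[
\norm{u(t)-\hat u(t)}_1\le\norm{u_0-\hat u_0}_1+\int_0^t\norm{G-\hat G}_1\dd r .
\]
Existence and uniqueness also hold for $B+F$ if $F:L^1\to L^1$ is Lipschitz.
\end{theorem}

Directly from the definition, the mild solution $u$ of \eqref{eq:P} is also the mild solution for $\overline A$ with forcing term $G=g-F(u)$. On an interval $[t_1,t_2]$ we approximate it by the scheme
\begin{equation}\label{eq:scheme}
u^n_i+\varDelta\,Au^n_i=u^n_{i-1}+\varDelta\,G^n_i,\qquad i=1,\dots,n,\quad\varDelta=\frac{t_2-t_1}{n}.
\end{equation}
Here $u^n_0$ is $u(t_1)$ and $G^n_i$ is the time average of $G$ over the $i$-th subinterval, both truncated at height $\pm n$. Proposition~\ref{prop:res} shows that \eqref{eq:scheme} is solvable. We write $v_i^n=\varphi(u_i^n)$, and $u^n,v^n,G^n$ for the associated step functions.

Finally, the brackets in \eqref{eq:comp} are
\[
[w,G]_+=\int_{\{w>0\}}G+\int_{\{w=0\}}[G]^+,\qquad[w,G]_1=[w,G]_++[-w,-G]_+ .
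\]
They are upper semicontinuous on $L^1\times L^1$ and $1$-Lipschitz in $G$.

\section{Well-posedness and comparison}\label{sec:wp}

We first solve the resolvent equation by the usual exhaustion argument (cf.~\cite{PQR} for $p=2$).

\begin{proposition}\label{prop:res}
For all $(u,h),(\hat u,\hat h)\in A$,
\begin{equation}\label{eq:Kato}
\int_{\{u>\hat u\}}(h-\hat h)\ge0 .
\end{equation}
For $\lambda>0$ and $y\in L^1\cap L^\infty$ there is a unique $u$ with $u+\lambda Au=y$, and $\norm u_q\le\norm y_q$ for $1\le q\le\infty$. In particular, the resolvents are order preserving and $\overline A$ is $m$-accretive in $L^1$.
\end{proposition}

\begin{proof}
Let $v=\varphi(u)$, $\hat v=\varphi(\hat u)$ and $w=\min\{[v-\hat v-\varepsilon]^+/\varepsilon,1\}$. Since $\varepsilon w\le[\abs v-\frac\varepsilon2]^++[\abs{\hat v}-\frac\varepsilon2]^+$, Lemma~\ref{lem:ideal} gives $w\in W_0^{s,p}$. As $w$ is a nondecreasing function of $v-\hat v$, the integrand of $\E(v,w)-\E(\hat v,w)$ is nonnegative. Letting $\varepsilon\to0$ yields \eqref{eq:Kato}. This implies accretivity, order preservation and uniqueness.

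If $u+\lambda Au=y$ and $k>0$, then testing with $\min\{[v-\varphi(k)]^+/\varepsilon,1\}$ and letting $\varepsilon\to0$ gives $\int[u-k]^+\le\int[y-k]^+$. The same holds for $-u$ and $-y$. This gives the bounds for $q=1$ and $q=\infty$, and the others follow on integrating against $k^{q-2}\dd k$.

For existence, let $Y=\norm y_\infty$. Let $\tilde\beta$ be the continuous function on $\R$ that equals $\beta$ on $[\varphi(-Y),\varphi(Y)]$ and is constant on each side of this interval. On $\Omega_n=\Omega\cap B_n(0)$, the convex functional
\[
v\mapsto\frac\lambda p[v]_{s,p}^p+\int_{\Omega_n}\Big(\int_0^{v}\tilde\beta(r)\dd r-yv\Big)\dd x
\]
is continuous and coercive on $W_0^{s,p}(\Omega_n)$. A minimizer $v_n$ satisfies
\begin{equation}\label{eq:EL}
\lambda\,\E(v_n,w)=\int_{\Omega_n}(y-\tilde\beta(v_n))\,w\qquad\text{for all }w\in W_0^{s,p}(\Omega_n).
\end{equation}
Testing with $[v_n-\varphi(Y)]^+$ and $[\varphi(-Y)-v_n]^+$ shows that $\varphi(-Y)\le v_n\le\varphi(Y)$. So $u_n=\beta(v_n)$ solves the resolvent equation on $\Omega_n$, and $\norm{u_n}_1\le\norm y_1$. Testing with $v_n$ gives $\lambda[v_n]_{s,p}^p\le\norm y_1\norm{v_n}_\infty$.

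By the local compactness of the Sobolev embedding, a subsequence of $(v_n)$ converges a.e.\ to some $v=\varphi(u)$, with $u\in L^1\cap L^\infty$ and $[v]_{s,p}<\infty$. The sets $\{\abs{v_n}>\varepsilon\}$ have bounded measure, so $[\abs{v_n}-\varepsilon]^+$ is bounded in $W_0^{s,p}$. Hence $v\in V$. The functions $P(v_n(x)-v_n(y))\abs{x-y}^{-(d+sp)/p'}$ are bounded in $L^{p'}(\R^{2d})$ and converge a.e., hence weakly. We can therefore pass to the limit in \eqref{eq:EL} for $w\in C_c^\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
(1) We use the resolvent argument of \cite[Theorem~3.3]{CH}, but apply it to data for which $\varphi(u)$, rather than $u$, is smooth. Let $\mathcal D$ be the set of all $\beta(\xi)$, where $\xi\in C_c^\infty(\Omega)$ takes values in $\varphi(\R)$. If $u\in C_c(\Omega)$ and $\xi_n$ are mollifications of $\varphi(u)$, then $\beta(\xi_n)\to u$ uniformly, with supports in a fixed compact set. Thus $\mathcal D$ is dense in $L^1$.

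Let $u=\beta(\xi)\in\mathcal D$, $u_\lambda=(I+\lambda A)^{-1}u$ and $v_\lambda=\varphi(u_\lambda)$. Testing with $v_\lambda^\varepsilon-\xi$ and letting $\varepsilon\to0$, we obtain
\[
0\le\int_\Omega(u_\lambda-u)(\varphi(u_\lambda)-\varphi(u))\le\lambda\big([v_\lambda]_{s,p}^{p-1}[\xi]_{s,p}-[v_\lambda]_{s,p}^p\big)\le\lambda[\xi]_{s,p}^p .
\]
Since $\varphi$ is strictly increasing, $u_\lambda\to u$ a.e.\ along a sequence $\lambda\to0$. As $\norm{u_\lambda}_1\le\norm u_1$, Scheff\'e's lemma gives convergence in $L^1$. Hence $\mathcal D\subseteq\overline{D(A)}$.

(2) Existence and uniqueness follow from Theorem~\ref{thm:CL}. If $F=0$, then \eqref{eq:growth} follows from Proposition~\ref{prop:res}, the scheme \eqref{eq:scheme} and Fatou's lemma. In general, $u$ is the limit in $C([0,T];L^1)$ of the Picard iterates $u^{(j)}$, where $u^{(0)}=0$ and $u^{(j+1)}$ has forcing term $g-F(u^{(j)})$. By induction each iterate satisfies \eqref{eq:growth}, and hence so does $u$.

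Next, \eqref{eq:Kato} gives for two schemes
\[
\norm{[u^n_i-\hat u^n_i]^+}_1\le\norm{[u^n_{i-1}-\hat u^n_{i-1}]^+}_1+\varDelta\,[u^n_i-\hat u^n_i,G^n_i-\hat G^n_i]_+ .
\]
We sum over $i$ and let $n\to\infty$, using upper semicontinuity. By \eqref{hyp:f},
\[
[u-\hat u,G-\hat G]_+\le[u-\hat u,g-\hat g]_++\omega\norm{[u-\hat u]^+}_1,
\]
so Gr\"onwall's lemma yields \eqref{eq:comp} for $\nu=+$. Adding the inequality with $u$ and $\hat u$ interchanged gives the case $\nu=1$.

(3) By \eqref{eq:growth}, $G\in L^1(\tau,T;L^1\cap L^\infty)$. So the schemes on $[\tau,T]$ are uniformly bounded, say $\abs{v_i^n}\le L$. Test \eqref{eq:scheme} with $(v_i^n)^\varepsilon$ and use the convexity of $r\mapsto\int_0^r(\varphi(r'))^\varepsilon\dd r'$. Summing and letting $\varepsilon\to0$, we get
\[
\int_\tau^T[v^n]_{s,p}^p\dd t\le L\big(\norm{u(\tau)}_1+\norm G_{L^1(\tau,T;L^1)}\big).
\]
Along a subsequence, $v^n\to\varphi(u)$ a.e. Fatou's lemma gives the energy bound. As in Proposition~\ref{prop:res}, we have $\int\E(v^n,\zeta)\dd t\to\int\E(\varphi(u),\zeta)\dd t$ for $\zeta\in C_c^\infty(\Omega\times(\tau,T))$. A summation by parts in \eqref{eq:scheme} completes the proof.
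\end{proof}

\section{Level set estimates}\label{sec:level}

Let $u$ be a mild solution of \eqref{eq:P} and $v=\varphi(u)$. For $k>0$, put
\[
\mu(k,t)=\abs{\{u(t)>k\}},\qquad U(k,t)=\norm{[u(t)-k]^+}_1=\int_k^\infty\mu(r,t)\dd r .
\]
For $\lambda>0$, let $\Theta_\lambda$ be the set of nondecreasing Lipschitz functions $\theta:\R\to[0,1]$ that vanish on $(-\infty,\lambda]$. For $\theta\in\Theta_\lambda$, put
\[
J_\theta(t)=\int_0^\infty\theta(\varphi(r))\,\mu(r,t)\dd r,\qquad D_\theta(t)=\E\big(v(t),\theta(v(t))\big)\in[0,\infty].
\]
The integrand defining $D_\theta$ is nonnegative. The functions $J_\theta$ and $U(k,\cdot)$ are continuous, because $u\in C([0,T];L^1)$. For a ramp function, we clearly have
\begin{equation}\label{eq:ramp}
D_\theta\ge z^{p-1}[\theta(v)]_{s,p}^p\qquad\text{if }\theta(r)=\min\{[r-\lambda]^+/z,1\}.
\end{equation}

\begin{proposition}\label{prop:level}
For $\lambda>0$, $\theta\in\Theta_\lambda$ and $0\le t_1<t_2\le T$,
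\begin{equation}\label{eq:level}
J_\theta(t_2)+\int_{t_1}^{t_2}D_\theta\dd t\le J_\theta(t_1)+\int_{t_1}^{t_2}\!\int_\Omega(g-f(\cdot,u))\,\theta(v)\dd x\dd t .
\end{equation}
\end{proposition}

\begin{proof}
The function $j(r)=\int_0^r\theta(\varphi(r'))\dd r'$ is convex and $1$-Lipschitz, and $J_\theta=\int_\Omega j(u)$. Testing \eqref{eq:scheme} with $\theta(v_i^n)\in W_0^{s,p}$ gives
\[
\int_\Omega j(u_i^n)+\varDelta\,\E(v_i^n,\theta(v_i^n))\le\int_\Omega j(u_{i-1}^n)+\varDelta\int_\Omega G_i^n\,\theta(v_i^n).
\]
Sum over $i$ and pass to a subsequence with $u^n\to u$ a.e. Then apply Fatou's lemma to the term containing $\E$, and dominated convergence to the last term.
\end{proof}

For the rest of this section, assume $\varphi(\infty)=\infty$. We say that $u$ is \emph{dissipative above} $\lambda>0$ if
\begin{equation}\label{eq:diss}
J_\theta(t_2)+\frac12\int_{t_1}^{t_2}D_\theta\dd t\le J_\theta(t_1)+\omega\int_{t_1}^{t_2}U(\beta(\lambda),t)\dd t
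\end{equation}
for all $\theta\in\Theta_\lambda$ and $0\le t_1<t_2\le T$. Letting $\theta$ increase to the indicator function of $(\lambda,\infty)$ and using Gr\"onwall's lemma, we then get
\begin{equation}\label{eq:Ugrowth}
U(\beta(\lambda),t_2)\le e^{\omega(t_2-t_1)}\,U(\beta(\lambda),t_1).
\end{equation}
If $f\equiv g\equiv0$, then \eqref{eq:diss} holds for every $\lambda$, with $\omega=0$. In general, a bounded source is absorbed by the long-range part of the operator.

\begin{lemma}\label{lem:absorb}
Suppose that $g\le K$ with $K\ge0$, and that $\norm{u(t)}_1\le M$ on $[0,T]$. If $0<\bar\lambda<\lambda$ and
\begin{equation}\label{eq:absorb}
c_0(\lambda-\bar\lambda)^{p-1}\big(\beta(\bar\lambda)/M\big)^{\frac{sp}{d}}\ge2\big(K+\omega\beta(\lambda)\big),
\end{equation}
then $u$ is dissipative above $\lambda$.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta_\lambda$. In $D_\theta$, keep only the pairs with $v(x)>\lambda$ and $v(y)\le\bar\lambda$. Since $\abs{\{v>\bar\lambda\}}\le M/\beta(\bar\lambda)$, estimates \eqref{eq:kernel} and \eqref{eq:absorb} give $D_\theta\ge2(K+\omega\beta(\lambda))\int_\Omega\theta(v)$. On the other hand,
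\[
(g-f(\cdot,u))\,\theta(v)\le(K+\omega\beta(\lambda))\,\theta(v)+\omega[u-\beta(\lambda)]^+ .
\]
Now use \eqref{eq:level}.
\end{proof}

We come to the key step. Mass lying above a level $\lambda$ forces dissipation at some higher level, but that level may change with time, and there are infinitely many candidates. We therefore compare all levels at once with a barrier.

\begin{lemma}[Halving the excess mass]\label{lem:half}
Let $u$ be dissipative above $\lambda$ and let $\delta>0$. For $i\ge-1$, put $z_i=9^i\delta$ and $\theta_i(r)=\min\{[r-\lambda]^+/z_i,1\}$. For $i\ge0$, put
\[
L_i=\beta(\lambda+z_{i+1})-\beta(\lambda+z_{i-1}),\qquad\mu_i(t)=\mu(\beta(\lambda+z_{i-1}),t).
\]
Suppose that $M,R>0$ and $\sigma_i>0$ satisfy $2\omega M\le R$ and
\begin{equation}\label{eq:halfhyp}
\sum_{i\ge0}L_i\sigma_i\le\frac M9,\qquad D_{\theta_i}(t)\ge4R\quad\text{whenever }\mu_i(t)>\sigma_i .
\end{equation}
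If $U(\beta(\lambda),t_0)\le M$ and $t_1:=t_0+M/R\le T$, then $U(\beta(\lambda+\delta),t_1)\le M/2$.
\end{lemma}

\begin{proof}
Write $J_i=J_{\theta_i}$ and $d_i=J_i-J_{i+1}\ge0$. By \eqref{eq:Ugrowth}, on $[t_0,t_1]$ we have
\begin{equation}\label{eq:2M}
d_{-1}\le U(\beta(\lambda),\cdot)\le e^{1/2}M\le2M .
\end{equation}
For $i\ge0$, the function $\theta_i-\theta_{i+1}$ equals $(\theta_{i-1}-\theta_i)/9$ below $\lambda+z_{i-1}$, vanishes above $\lambda+z_{i+1}$, and is at most $1$ in between. Therefore
\begin{equation}\label{eq:rec}
d_i(t)\le\frac{d_{i-1}(t)}9+m_i(t),\qquad m_i(t):=\int_{\beta(\lambda+z_{i-1})}^{\beta(\lambda+z_{i+1})}\mu(r,t)\dd r .
\end{equation}
The function $m_i$ is continuous, and $m_i\le L_i\mu_i$.

Define the barrier by
\[
e_{-1}=2M,\qquad e_i=\frac{e_{i-1}}9+2L_i\sigma_i,\qquad H_i=\sum_{j\ge i}e_j\qquad(i\ge0).
\]
Summing the recursion and using \eqref{eq:halfhyp}, we find $\frac89H_0\le\frac{2M}9+\frac{2M}9$, that is, $H_0\le M/2$. Fix $\varepsilon>0$. We claim that
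\begin{equation}\label{eq:barrier}
J_i(t)<H_i+\varepsilon+R(t_1-t)\qquad\text{for all }i\ge0,\ t\in[t_0,t_1].
\end{equation}

This holds at $t_0$, since $J_i(t_0)\le M$. As $i\to\infty$, the continuous functions $J_i$ decrease to $0$, and the convergence is uniform by Dini's theorem. So \eqref{eq:barrier} can fail for only finitely many $i$. If it fails, there is a first time $t^*>t_0$ at which equality holds for some index $i$.

This index maximizes $j\mapsto J_j(t^*)-H_j$ over $j\ge0$. Comparing with $j=i+1$ gives $d_i(t^*)\ge e_i$. Comparing with $j=i-1$, or using \eqref{eq:2M} if $i=0$, gives $d_{i-1}(t^*)\le e_{i-1}$. By \eqref{eq:rec},
\[
m_i(t^*)\ge e_i-\frac{e_{i-1}}9=2L_i\sigma_i .
\]
By continuity, $m_i>L_i\sigma_i$ on some interval $[t',t^*]$ with $t_0\le t'<t^*$. On this interval $\mu_i>\sigma_i$, and so $D_{\theta_i}\ge4R$. Now \eqref{eq:diss} and \eqref{eq:2M} give
\[
J_i(t^*)\le J_i(t')-(2R-2\omega M)(t^*-t')<H_i+\varepsilon+R(t_1-t^*),
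\]
a contradiction. Hence \eqref{eq:barrier} holds, and $U(\beta(\lambda+\delta),t_1)\le J_0(t_1)\le M/2+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{The $L^1-L^\infty$ smoothing effect}\label{sec:suff}

We first iterate Lemma~\ref{lem:half} along an increasing sequence of levels, in the manner of De Giorgi.

\begin{proposition}\label{prop:iter}
Let $\varphi(\infty)=\infty$ and $\Lambda,\delta,M>0$, and let $u$ be dissipative above every $\lambda\in[\Lambda,\Lambda+\delta]$. Assume one of the following, where $C=C(d,s,p)$ is sufficiently large.
\begin{enumerate}[(a)]
\item $sp<d$, \eqref{S} holds, $\delta=\Lambda$ and $U(\beta(\Lambda),0)\le M$. In this case, put $t_*=CM^{1-\kappa}\Psi(\beta(\Lambda))^\kappa$.
\item $sp=d$, $\norm{u(t)}_1\le M$ on $[0,T]$, and $\bar\lambda:=\Lambda-\delta$ is positive and satisfies
\begin{equation}\label{eq:sun}
\beta(\bar\lambda+z)\le\beta(\bar\lambda)\,e^{z/\delta}\qquad\text{for all }z\ge0 .
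\end{equation}
In this case, put $t_*=CM\delta^{1-p}$.
\end{enumerate}
If $t_*\le T$ and $2\omega t_*\le1$, then $\varphi(u(t))\le\Lambda+\delta$ for all $t\in[t_*,T]$.
\end{proposition}

\begin{proof}
For $n\ge0$, let
\[
\delta_n=\frac{\delta}{(n+1)(n+2)},\qquad\lambda_n=\Lambda+\sum_{j<n}\delta_j,\qquad M_n=2^{-n}M,
\]
so that $\lambda_n\uparrow\Lambda+\delta$. We shall find $R_n$ such that \eqref{eq:halfhyp} holds for $(\lambda_n,\delta_n,M_n,R_n)$ and suitable $\sigma_i$, and such that $\sum_nM_n/R_n\le t_*$. Then $2\omega M_n\le R_n$, and Lemma~\ref{lem:half} gives by induction
\[
U(\beta(\lambda_n),t_n)\le M_n,\qquad t_n=\sum_{j<n}M_j/R_j .
\]
By continuity, $U(\beta(\Lambda+\delta),\cdot)$ vanishes at $\lim t_n\le t_*$. By \eqref{eq:Ugrowth} it vanishes at all later times, which is the assertion.

Fix $n$ and use the notation of Lemma~\ref{lem:half} with $\lambda_n,\delta_n$ in place of $\lambda,\delta$. Since $\theta_{i-1}=\min\{9\theta_i,1\}$, estimate \eqref{eq:ramp} gives
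\begin{equation}\label{eq:Di}
D_{\theta_i}\ge z_i^{p-1}[\theta_i(v)]_{s,p}^p\ge\tfrac19z_{i-1}^{p-1}[\theta_{i-1}(v)]_{s,p}^p .
\end{equation}
Moreover, $\theta_{i-1}(v)=1$ on a set of measure at least $\mu_i$.

\emph{Case (a).} Write $\Psi=\Psi(\beta(\Lambda))$. By \eqref{eq:Di} and Lemma~\ref{lem:cap}, $D_{\theta_i}\ge c_1z_{i-1}^{p-1}\mu_i^\kappa$ with $c_1=c_1(d,s,p)$. So the second condition in \eqref{eq:halfhyp} holds for
\[
\sigma_i=(4R_n/c_1)^{1/\kappa}z_{i-1}^{-\gamma}.
\]
Let $r$ belong to the interval $(\beta(\lambda_n+z_{i-1}),\beta(\lambda_n+z_{i+1}))$, which has length $L_i$. Since $z_{i-1}\ge\delta_n/9$ and $\delta_n\le\Lambda$,
\[
\varphi(r)\le2\Lambda+81z_{i-1}\le99\,(\Lambda/\delta_n)\,z_{i-1}.
\]
Each $r>\beta(\Lambda)$ lies in at most two of these intervals. Hence
\[
\sum_{i\ge0}L_iz_{i-1}^{-\gamma}\le2\,(99\Lambda/\delta_n)^\gamma\,\Psi,
\]
and the first condition in \eqref{eq:halfhyp} holds for
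\[
R_n=\frac{c_1}4\Big(\frac{M_n}{18\Psi}\Big)^\kappa\Big(\frac{\delta_n}{99\Lambda}\Big)^{p-1}.
\]
With this choice, $M_n/R_n\le C\,2^{-n(1-\kappa)}(n+2)^{2(p-1)}M^{1-\kappa}\Psi^\kappa$, which is summable because $\kappa<1$.

\emph{Case (b).} Take $\sigma_i=2^{-i-1}M_n/(9\beta(\lambda_n+z_{i+1}))$, so that the first condition in \eqref{eq:halfhyp} holds. The set $\{\theta_{i-1}(v)>0\}$ has measure at most $S_0:=M/\beta(\bar\lambda)$. By \eqref{eq:sun}, $\beta(\lambda_n+z_{i+1})\le\beta(\bar\lambda)e^{2+81z_{i-1}/\delta}$. Since $z_{i-1}=9^{i-1}\delta_n$, it follows that
\[
\log\frac{2S_0}{\sigma_i}\le C\Big(1+n+i+\frac{z_{i-1}}\delta\Big)\le C\,\frac{n+1}{\delta_n}\,z_{i-1}.
\]
If $\mu_i>\sigma_i$, then \eqref{eq:Di} and Lemma~\ref{lem:cap} give $D_{\theta_i}\ge c\,(\delta_n/(n+1))^{p-1}=:4R_n$. Thus $M_n/R_n\le C\,2^{-n}(n+2)^{3(p-1)}M\delta^{1-p}$, which is again summable.
\end{proof}

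\begin{proof}[Proof of Theorem~\ref{thm:time}(1)]
Apply Proposition~\ref{prop:iter}(a) with $\Lambda=\varphi(k)$ and $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (1)$\Rightarrow$(2)$\Rightarrow$(3)]
Clearly (2) implies (3). Assume \eqref{S} and put $M=e^{\omega T}K$, so that $\norm{u(t)}_1\le M$ by \eqref{eq:growth}. If $sp\le d$, then \eqref{S} implies $\varphi(\infty)=\infty$. All choices below depend only on the quantities listed in (2).

\emph{The case $sp<d$.} Since $r\varphi(r)^{-\gamma}\le2\Psi(r/2)\to0$ as $r\to\infty$, we have $\beta(\lambda)=o(\lambda^\gamma)$. Hence there are arbitrarily large $\Lambda$ with
\[
\beta(2\Lambda)\le2\cdot4^\gamma\beta(\Lambda/2).
\]
Indeed, otherwise $\beta(4^n\lambda)\ge(2\cdot4^\gamma)^n\beta(\lambda)$ for some $\lambda>0$ and all $n$.

For such $\Lambda$, put $\bar\lambda=\Lambda/2$ and divide \eqref{eq:absorb} by $\beta(\bar\lambda)$. Uniformly in $\lambda\in[\Lambda,2\Lambda]$, the right-hand side stays bounded as $\Lambda\to\infty$, while the left-hand side is at least
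\[
c_0M^{\kappa-1}\big(\bar\lambda^\gamma/\beta(\bar\lambda)\big)^\kappa\to\infty .
\]
Also $\Psi(\beta(\Lambda))\to0$. So we can fix $\Lambda$ such that $u$ is dissipative above every $\lambda\in[\Lambda,2\Lambda]$, by Lemma~\ref{lem:absorb}, and such that $t_*\le\tau$ and $2\omega t_*\le1$. Proposition~\ref{prop:iter}(a) gives $u\le\beta(2\Lambda)$ on $[\tau,T]$.

\emph{The case $sp=d$.} Choose $\delta$ so large that $c_0\delta^{p-1}\ge2M(K+e^2\omega)$ and that $t_*=CM\delta^{1-p}$ satisfies $t_*\le\tau$ and $2\omega t_*\le1$. By \eqref{S}, $\log\beta(\lambda)=o(\lambda)$. So $\log\beta(\lambda)-\lambda/\delta$ attains its maximum over $[\varphi(1),\infty)$ at some $\bar\lambda$. Then \eqref{eq:sun} holds and $\beta(\bar\lambda)\ge1$.

Let $\Lambda=\bar\lambda+\delta$. For $\lambda\in[\Lambda,\Lambda+\delta]$ we have $\beta(\lambda)\le e^2\beta(\bar\lambda)$, so \eqref{eq:absorb} holds. Proposition~\ref{prop:iter}(b) gives $u\le\beta(\Lambda+\delta)$ on $[\tau,T]$.

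\emph{The case $sp>d$.} Here $\kappa<0$. Let $H>0$ and suppose that $\mu(H,t)>0$ for all $t\in[0,\tau]$. For $0<k<H$, apply \eqref{eq:level} on $[0,\tau]$ to the ramp function rising from $\varphi(k)$ to $\varphi(H)$. By \eqref{eq:ramp} and Lemma~\ref{lem:cap},
\[
c\,(\varphi(H)-\varphi(k))^{p-1}\int_0^\tau\mu(k,t)^\kappa\dd t\le M':=(1+\omega T)M .
\]
Since $r\mapsto r^\kappa$ is convex and decreasing, Jensen's inequality gives
\[
\frac1\tau\int_0^\tau\mu(k,t)\dd t\ge\Big(\frac{c\tau}{M'}\Big)^{1/\abs\kappa}(\varphi(H)-\varphi(k))^{\abs\gamma}.
\]
Integrating over $k\in(0,H)$, we arrive at
\[
M\ge\Big(\frac{c\tau}{M'}\Big)^{1/\abs\kappa}\int_0^H(\varphi(H)-\varphi(k))^{\abs\gamma}\dd k .
\]
By \eqref{S} and monotone convergence, this is false for a sufficiently large $H$. For this $H$, there is $t_0\in[0,\tau]$ with $u(t_0)\le H$. Comparing $u$ with the solution starting from $[u(t_0)]^+$ at time $t_0$, and using \eqref{eq:growth}, we get $u\le e^{\omega T}(H+TK)$ on $[\tau,T]$.
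\end{proof}

\section{Sharpness of the criterion}\label{sec:nec}

In this section $f\equiv g\equiv0$. After a translation we may assume $0\in\Omega$, and we write $B_R=B_R(0)$. Let
\[
\alpha=\frac{d-sp}{p-1},\qquad\Gamma(r)=\int_r^1t^{-1-\alpha}\dd t,\qquad\Gamma(x)=\Gamma(\abs x).
\]
Up to constants, $\Gamma$ is the fundamental solution of $(-\Delta_p)^s$, see~\cite{BMS,DQ}. For $0<R_0\le R$, put
\[
\Gamma_0=\min\{\Gamma,\Gamma(R_0)\},\qquad W=W_{R_0,R}=[\Gamma_0-\Gamma(R)]^+ .
\]
The function $W$ is Lipschitz, constant on $B_{R_0}$ and zero outside $B_R$. The point of the next lemma is that its flux is bounded independently of both radii.

\begin{lemma}\label{lem:flux}
There is $C_\Gamma=C_\Gamma(d,s,p)>0$ such that $\E(W,w)\le C_\Gamma$ for all $w\in W^{s,p}(\R^d)$ with $0\le w\le1$ and $w=0$ a.e.\ outside $B_R$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We include a short proof of the known fact that $\Gamma$ is a solution away from the origin. We have $\abs{\Gamma(x)}^{p-1}\le C(1+\abs x^{sp-d}+\abs{\log\abs x}^{p-1})$, and $\Gamma$ is smooth on $\R^d\setminus\{0\}$. So $\E(\Gamma,\zeta)$ converges absolutely for every compactly supported Lipschitz function $\zeta$ that is constant near $0$. From $\Gamma(tx)=t^{-\alpha}\Gamma(x)+\Gamma(t)$ and $\alpha(p-1)=d-sp$, we get
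\begin{equation}\label{eq:scale}
\E(\Gamma,\zeta(\cdot/t))=\E(\Gamma,\zeta)\qquad\text{for all }t>0 .
\end{equation}
Thus the distribution $\E(\Gamma,\cdot)$ on $\R^d\setminus\{0\}$ is invariant under dilations and orthogonal maps. It is therefore a multiple of $\abs x^{-d}\dd x$.

Fix a radially nonincreasing $\zeta_0\in C_c^\infty(\R^d)$ with $\zeta_0=1$ on $B_1$. By \eqref{eq:scale}, the distribution vanishes on the nonnegative function $\zeta_0(\cdot/2)-\zeta_0\not\equiv0$, and so it is zero. By mollification, $\E(\Gamma,\zeta)=0$ for all Lipschitz $\zeta$ with compact support in $\R^d\setminus\{0\}$.

\emph{Step 2.} We show that $\E(\Gamma_0,\zeta)\ge0$ for $0\le\zeta\in C_c^\infty(\R^d)$. Let $\chi=\min\{[\Gamma(R_0)-\Gamma]^+/\varepsilon,1\}$. For $\abs x\le\abs y$,
\[
P(\Gamma(x)-\Gamma(y))\big(\zeta\chi(x)-\zeta\chi(y)\big)\le P(\Gamma_0(x)-\Gamma_0(y))\big(\zeta(x)-\zeta(y)\big)\chi(y).
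\]
If $\abs x\ge R_0$, this follows from $\chi(x)\le\chi(y)$. If $\abs x<R_0$, it follows from $\chi(x)=0$ and $0\le\Gamma_0(x)-\Gamma_0(y)\le\Gamma(x)-\Gamma(y)$.

Integrate against $\abs{x-y}^{-d-sp}$ over $\{\abs x\le\abs y\}$. By Step~1 and symmetry, the left-hand side gives $0$. As $\varepsilon\to0$, the right-hand side tends to $\frac12\E(\Gamma_0,\zeta)$ by dominated convergence.

\emph{Step 3.} By dilation and mollification, we may assume $w\in C_c^\infty(B_R)$. Then
\[
\E(W,w)\le\E(\Gamma_0,w)\le\E(\Gamma_0,\zeta_0(\cdot/R))\le\E(\Gamma,\zeta_0(\cdot/R))=\E(\Gamma,\zeta_0)=:C_\Gamma .
\]
The first inequality holds because $W\ge\Gamma_0-\Gamma(R)$, with equality on $B_R$. The second is Step~2. The third holds because all functions involved are radially nonincreasing and truncation reduces differences.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $\overline{B_R}\subset\Omega$, and let $a>0$ satisfy $aW(0)<\varphi(\infty)$. Then the mild solution with initial value $z=\beta(aW)$ satisfies
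\begin{equation}\label{eq:slow}
\norm{[z-u(t)]^+}_1\le C_\Gamma\,a^{p-1}t\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider \eqref{eq:scheme} on $[0,t]$ with $n\ge\norm z_\infty$, so that $u_0^n=z$ and $u_i^n\ge0$. The function $w=\min\{[aW-v_i^n-\varepsilon]^+/\varepsilon,1\}$ satisfies $0\le w\le aW/\varepsilon$. So it belongs to $W_0^{s,p}$ and vanishes outside $B_R$. By monotonicity and Lemma~\ref{lem:flux}, $\E(v_i^n,w)\le\E(aW,w)\le C_\Gamma a^{p-1}$. Hence
\[
\int_\Omega(z-u_i^n)\,w\le\norm{[z-u_{i-1}^n]^+}_1+\varDelta\,C_\Gamma a^{p-1}.
\]
Let $\varepsilon\to0$, sum over $i$, and let $n\to\infty$.
\end{proof}

For fixed $a$ and $R$, the mass $\norm z_1$ is a continuous nonincreasing function of the admissible $R_0$, and it vanishes at $R_0=R$. If $sp<d$, then $\gamma=d/\alpha$ and
\begin{equation}\label{eq:dist}
\abs{\{z>r\}}=\abs{B_1}\Big(R^{-\alpha}+\frac{\alpha\varphi(r)}a\Big)^{-\gamma}\qquad\text{for }0<r<z(0).
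\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Suppose that \eqref{S} fails. We show that (3) fails and, for $sp<d$, we prove the last assertion of the theorem.

\emph{The case $sp<d$.} For fixed $a$ and $R$, the mass $\norm z_1$ takes every positive value. If $\varphi(\infty)=\infty$, this follows from \eqref{eq:dist} by letting $R_0\to0$. If $\varphi(\infty)<\infty$, then $z(0)\to\infty$ as $R_0$ decreases to a positive limit, and $\norm z_1\ge z(0)\abs{B_{R_0}}$.

Fix $\bar R$ with $\overline{B_{\bar R}}\subset\Omega$. For $n\ge1$, let $R_n=e^{-n^2}\bar R$ and choose $a_n$ with $C_\Gamma a_n^{p-1}n=2^{-n-1}$. Let $z_n$ be the profile with amplitude $a_n$, outer radius $R_n$ and mass $2^{-n}$. Put $u_0=\sum_nz_n\in L^1$. By comparison and \eqref{eq:slow},
\[
\int_{B_{R_n}}u(t)\dd x\ge2^{-n-1}\qquad\text{whenever }t\le n .
\]
If $u(t)\in L^q$ for some $q>1$, then by H\"older's inequality the left-hand side is $O(e^{-dn^2(1-1/q)})$ as $n\to\infty$. This is a contradiction.

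\emph{The case $sp=d$.} There are $L>0$ and $r_j\to\infty$ with $\varphi(r_j)\le L\log r_j$. Fix $a=2dL$. For any small $R$, the choice $R_0=Re^{-\varphi(r_j)/a}\ge Rr_j^{-1/(2d)}$ gives $z=r_j$ on $B_{R_0}$, and so $\norm z_1\ge\abs{B_R}\,r_j^{1/2}\to\infty$. We can therefore choose $R_0$ with $\norm z_1=1$. At the time $t=(2C_\Gamma a^{p-1})^{-1}$, which does not depend on $R$, \eqref{eq:slow} gives $\norm{u(t)}_\infty\ge1/(2\abs{B_R})$. Now let $R\to0$.

\emph{The case $sp>d$.} Here $\varphi(\infty)<\infty$ and $\alpha<0$. Fix $R$ with $\overline{B_R}\subset\Omega$. For small $R_0$, choose $a$ so that $z(0)=1/\abs{B_{R_0}}$, that is,
\[
a=\frac{\abs\alpha\,\varphi(1/\abs{B_{R_0}})}{R^{\abs\alpha}-R_0^{\abs\alpha}} .
\]
As $R_0\to0$, the amplitude $a$ tends to a positive finite limit. For $2R_0<\abs x<R$,
\[
aW(x)=aW(0)-\frac a{\abs\alpha}\big(\abs x^{\abs\alpha}-R_0^{\abs\alpha}\big)\le\varphi(\infty)-c'\abs x^{\abs\alpha},
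\]
with $c'>0$ independent of small $R_0$. Since $d/\abs\alpha=\abs\gamma$ and \eqref{S} fails,
\[
\norm z_1\le2^d+\abs{B_1}\int_0^\infty\Big(\frac{\varphi(\infty)-\varphi(r)}{c'}\Big)^{\abs\gamma}\dd r<\infty
\]
uniformly in $R_0$. On the other hand, $\int_{B_{R_0}}z=1$. So \eqref{eq:slow} gives $\norm{u(t)}_\infty\ge1/(2\abs{B_{R_0}})$ for some $t>0$ independent of $R_0$. Now let $R_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(2)]
Choose $a$ with $\abs{B_1}(a/\alpha)^\gamma\Psi(k)=M$. By \eqref{eq:dist}, $\norm{[z-k]^+}_1\le M$, and this quantity tends to $M$ as $R_0\to0$ and $R\to\infty$. Fix radii for which it exceeds $M/2$, and let $u_0=z$. By \eqref{eq:slow}, $U(k,t)>0$ as long as
\[
t\le\frac{M}{2C_\Gamma a^{p-1}}=c\,M^{1-\kappa}\Psi(k)^\kappa .\qedhere
\]
\end{proof}

\section{$L^\ell-L^\infty$ estimates for powers}\label{sec:power}

For powers, gaps in $u$ and gaps in $\varphi(u)$ are comparable, and a De Giorgi iteration suffices, as in~\cite{Porzio,CH}. The restriction $m\ge1$ in~\cite{CH} comes from testing with $([u-k]^+)^m$. We avoid it by using \eqref{eq:level}. In this section, constants may also depend on $m,\ell,\rho,\psi$.

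\begin{proof}[Proof of Theorem~\ref{thm:power}]
(1) Truncating $u_0$ and $g$ does not increase any of the norms in \eqref{eq:power}, and the corresponding solutions converge in $C([0,T];L^1)$. So we may assume that $u$ is bounded. By symmetry it suffices to bound $u$ from above. Fix $t$, assume $N>0$, and write $\norm g=\norm g_{L^\psi(0,t;L^\rho)}$. For $\tau>0$, put
\[
Q(\tau)=C_0\max\Big\{\big((\tfrac1\tau+\omega)N^{\frac{\ell sp}d}\big)^{\frac1b},\ \big(\norm gN^{\ell\eta}\big)^{\frac1{b'}}\Big\}.
\]

\emph{Step 1.} We claim that, for large $C_0$, the following holds: if $0<\tau\le t_1\le t$, $H\ge Q(\tau)$ and $u\le4H$ on $[t_1-\tau,t_1]$, then $u(t_1)\le2H$.

Define $\vartheta\in(0,1)$ by $2^p\vartheta^\eta=\frac12$. With $C_1$ the constant in \eqref{eq:C1} below, set
\begin{gather*}
k_n=(2-2^{-n})H,\qquad k_n'=k_n+2^{-n-2}H,\qquad S_n=\vartheta^n(N/H)^\ell,\\
\varepsilon_n=\frac{\vartheta\,2^{-np}}{32C_1},\qquad T_n=\frac{H^{1-m(p-1)}S_n^{sp/d}}{\varepsilon_n},\\
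X_n=4\omega T_n+\frac{\norm g}H\,T_n^{1-\frac1\psi}S_n^{-\frac1\rho}.
\end{gather*}
Since $\eta\le sp/d$, the choice of $\vartheta$ gives
\[
T_n\le C\,2^{-n}N^{\frac{\ell sp}d}H^{-b},\qquad X_n\le C\,2^{-n}\big(\omega N^{\frac{\ell sp}d}H^{-b}+\norm gN^{\ell\eta}H^{-b'}\big).
\]
Hence, if $C_0$ is large, then $\sum_nT_n\le\tau$ and $X_n\le2^{-n-3}\vartheta$. Let $\tau_n=t_1-\tau+\sum_{j<n}T_j$. We prove by induction that
\begin{equation}\label{eq:ind}
\mu(k_n,\cdot)\le S_n\quad\text{on }[\tau_n,t_1].
\end{equation}
The claim then follows on letting $n\to\infty$. For $n=0$, \eqref{eq:ind} follows from \eqref{eq:growth} and Chebyshev's inequality.

Assume \eqref{eq:ind} for $n$. Let $t'\in[\tau_{n+1},t_1]$ and $I=[t'-T_n,t']$. By H\"older's inequality,
\begin{equation}\label{eq:source}
\int_I\int_{\{u>k_n\}}\abs{g-f(\cdot,u)}\le X_nHS_n .
\end{equation}
Let $\theta$ be the ramp function rising from $k_n^m$ to $(k_n')^m$. Then $J_\theta\le4HS_n$ on $I$, and so $\int_ID_\theta\le5HS_n$ by \eqref{eq:level}. Since $(k_n')^m-k_n^m\ge c\,2^{-n}H^m$, estimates \eqref{eq:ramp} and \eqref{eq:FK} give
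\begin{equation}\label{eq:C1}
\int_I\mu(k_n',r)\dd r\le C_12^{n(p-1)}H^{1-m(p-1)}S_n^{1+\frac{sp}d},
\end{equation}
with $C_1=C_1(d,s,p,m)$. So there is $t''\in I$ with $\mu(k_n',t'')\le C_12^{n(p-1)}\varepsilon_nS_n$.

Now apply \eqref{eq:level} on $[t'',t']$, with $\theta$ increasing to the indicator function of $((k_n')^m,\infty)$. Together with \eqref{eq:source}, this gives $U(k_n',t')\le4H\mu(k_n',t'')+X_nHS_n$. As $k_{n+1}-k_n'=2^{-n-2}H$,
\[
\mu(k_{n+1},t')\le2^{n+2}\big(4C_12^{n(p-1)}\varepsilon_n+X_n\big)S_n\le\vartheta S_n=S_{n+1}.
\]

\emph{Step 2.} Let $H_j=2^jQ((1-2^{-b})t)$ and $I_j=[2^{-jb}t,t]$. The left endpoints of $I_j$ and $I_{j+1}$ differ by $\tau=2^{-jb}(1-2^{-b})t$, and $H_j\ge Q(\tau)$. By Step~1, if $u\le2H_{j+1}=4H_j$ on $I_{j+1}$, then $u\le2H_j$ on $I_j$. Since $u$ is bounded, $u\le2H_j$ on $I_j$ for large $j$. Descending to $j=0$ gives $u(t)\le2H_0$, which proves \eqref{eq:power}.

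(2) For large $H$, apply Lemma~\ref{lem:slow} with $R_0=H^{-\ell/d}$, $R=2R_0$, and $a$ chosen so that $z(0)=H$. Then $\norm z_\ell^\ell\le2^d\abs{B_1}$ and $a^{p-1}=CH^{m(p-1)}R_0^{d-sp}$. By \eqref{eq:slow},
\[
\norm{u(t)}_\infty\ge\frac1{\abs{B_{R_0}}}\int_{B_{R_0}}u(t)\dd x\ge H\,(1-CtH^b).
\]
If $b\le0$ and $t\le1/(2C)$, the right-hand side tends to $\infty$ as $H\to\infty$.
\end{proof}

\section{Extinction in finite time}\label{sec:ext}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Suppose first that $H=\infty$. Since $\mathcal T(k,\norm{u_0}_1)\le\norm{u_0}_1^{1-\kappa}(\int_0^\infty\varphi^{-\gamma})^\kappa$ for every $k>0$, the first assertion follows from Theorem~\ref{thm:time}(1) by letting $k\to0$.

If $H<\infty$, then the solutions of \eqref{eq:scheme} take values in $[0,H]$. So $u$ does not change if we redefine $\varphi(r)=\varphi(H)+L(r-H)^{2/\gamma}$ for $r>H$. For the new nonlinearity, $\int_H^\infty\varphi^{-\gamma}\dd r\to0$ as $L\to\infty$. The assertion follows from the case $H=\infty$ and the continuity of $u$ in time.

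It remains to show that, on $\R^d$, extinction can fail if $\int_0^1\varphi^{-\gamma}\dd r=\infty$. Given $a>0$, choose $R_0$ with $aR_0^{-\alpha}/\alpha=\varphi(1)$. Then $z=\beta(aW_{R_0,R})\le1$ for all $R\ge R_0$. By \eqref{eq:dist}, $\norm z_1$ increases continuously from $0$ to $\infty$ with $R$. So for each $n\ge1$ there is a profile $z_n\le1$ of mass $2^{-n}$ whose amplitude satisfies $C_\Gamma a_n^{p-1}n=2^{-n-1}$. Then $u_0=\sup_nz_n$ belongs to $L^1\cap L^\infty$. By comparison and \eqref{eq:slow}, $\norm{u(t)}_1\ge2^{-n-1}$ for $t\le n$. Hence $u(t)\ne0$ for all $t>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbu} V.~Barbu, \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}, Springer, New York, 2010.

\bibitem{BB} Ph.~B\'enilan, J.~Berger, Estimation uniforme de la solution de $u_t=\Delta\varphi(u)$ et caract\'erisation de l'effet r\'egularisant, C. R. Acad. Sci. Paris S\'er. I Math. 300 (1985) 573--576.

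\bibitem{BC} Ph.~B\'enilan, M.~G. Crandall, The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$, Indiana Univ. Math. J. 30 (1981) 161--177.

\bibitem{BCP} Ph.~B\'enilan, M.~G. Crandall, A.~Pazy, \emph{Nonlinear Evolution Equations in Banach Spaces}, book manuscript.

\bibitem{BE} M.~Bonforte, J.~Endal, Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities, arXiv:2205.06850.

\bibitem{BV} M.~Bonforte, J.~L. V\'azquez, Fractional nonlinear degenerate diffusion equations on bounded domains. Part I. Existence, uniqueness and upper bounds, arXiv:1508.07871.

\bibitem{BPQ} M.-E.-M. Boudaoud, A.~de Pablo, F.~Quir\'os, Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects, arXiv:2609.12703.

\bibitem{BMS} L.~Brasco, S.~Mosconi, M.~Squassina, Optimal decay of extremals for the fractional Sobolev inequality, Calc. Var. Partial Differential Equations 55 (2016), Art. 23.

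\bibitem{CH} T.~A. Collier, D.~Hauer, A doubly nonlinear evolution problem involving the fractional $p$-Laplacian, arXiv:2110.13401.

\bibitem{CoulHau} T.~Coulhon, D.~Hauer, Regularisation effects of nonlinear semigroups, arXiv:1604.08737.

\bibitem{CGM} D.-E. von Criegern, G.~Grillo, D.~D. Monticelli, Fractional porous medium equation on manifolds with nonnegative Ricci curvature: existence of solutions and smoothing effects via potential methods, arXiv:2609.12954.

\bibitem{DQ} L.~M. Del Pezzo, A.~Quaas, The fundamental solution of the fractional $p$-Laplacian, arXiv:2307.07621.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci, E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math. 136 (2012) 521--573.

\bibitem{MRT} J.~M. Maz\'on, J.~D. Rossi, J.~Toledo, Fractional $p$-Laplacian evolution equations, J. Math. Pures Appl. 105 (2016) 810--844.

\bibitem{Mazya} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

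\bibitem{PQR} A.~de Pablo, F.~Quir\'os, A.~Rodr\'iguez, Nonlocal filtration equations with rough kernels, arXiv:1509.09143.

\bibitem{PQRV} A.~de Pablo, F.~Quir\'os, A.~Rodr\'iguez, J.~L. V\'azquez, A general fractional porous medium equation, Comm. Pure Appl. Math. 65 (2012) 1242--1284.

\bibitem{Porzio} M.~M. Porzio, On decay estimates, J. Evol. Equ. 9 (2009) 561--591.

\bibitem{SZ} B.~Shang, C.~Zhang, Integral Harnack-type estimates and the rate of extinction for nonlocal doubly nonlinear parabolic equations, arXiv:2610.41329.

\bibitem{VV} J.~L. V\'azquez, B.~Volzone, Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type, arXiv:1303.2970.

\bibitem{Veron} L.~V\'eron, Effets r\'egularisants de semi-groupes non lin\'eaires dans des espaces de Banach, Ann. Fac. Sci. Toulouse Math. (5) 1 (1979) 171--200.

\end{thebibliography}

\end{document}
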